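# Symmetry bounds on the quasi-two-body decays $B_c\to D_{(s)}[\rho(770),\rho(1450),\rho(1700)\to]\pi\pi$ from the observed weak annihilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the decays $B_c\to D_{(s)}[\rho(770),\rho(1450),\rho(1700)\to]\pi\pi$ without a model of weak annihilation. We use isospin, U-spin, the lattice $B_c\to D$ form factor and the recently observed decay $B_c^+\to D^+K^{*0}$. The results are as follows.

(a) We obtain necessary and sufficient conditions on the rates and direct $CP$ asymmetries of the $D^0\pi^+\pi^0$ and $D^+\pi^+\pi^-$ modes. They hold for each resonance and for any dipion mass interval, with arbitrary penguin amplitudes and strong phases.

(b) A sharp inequality links $D^+\rho^0$, $D_s^+\rho^0$ and $D^+K^{*0}$. In the U-spin limit, for central inputs and ${\cal B}(B_c^+\to D_s^+\rho^0)\le10^{-6}$, it gives ${\cal B}(B_c^+\to D^+\rho^0)\ge3.3\times10^{-6}$. This is five times the perturbative QCD (PQCD) prediction.

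(c) Under the same conditions, ${\cal B}(D^+\rho^0)/{\cal B}(D^0\rho^+)$ lies between 0.19 and 1.3. The hierarchy 0.015–0.065 of earlier calculations is therefore absent.

## I. INTRODUCTION

The decays $B_c\to D_{(s)}\pi\pi$ receive contributions from $b\to u$ emission, from penguins and from annihilation of the two heavy quarks. Ma, Li and Xiao [1] calculated their $P$-wave resonant parts in the PQCD approach. They found ${\cal B}(D^0\rho^+)=1.64\times10^{-5}$, ${\cal B}(D^+\rho^0)=6.6\times10^{-7}$ and

$$R_{1a}\equiv\frac{{\cal B}(B_c^+\to D^+[\rho^0\to]\pi^+\pi^-)}{{\cal B}(B_c^+\to D^0[\rho^+\to]\pi^+\pi^0)}\approx0.04 ,\tag{1}$$

and attributed the small ratio to color suppression. An earlier PQCD calculation [2], a relativistic constituent quark model (RCQM) [3] and a light-front quark model (LFQM) [4] show a similar hierarchy. Their absolute rates differ by more than a factor of ten.

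Two kinds of information have since become available. LHCb has observed $B_c^+\to Dh^+h^-$ [5] and $B_c^+\to D^+K^{*0}$ [6], at rates that point to annihilation dominance. The $B_c\to D_{(s)}$ form factors have been computed on the lattice [7]. Phenomenological studies exist for $D^0K^+$ and $D^0\pi^+$ [8] and for the observed three-body modes [9], but we know of none that applies the new data to $D\rho$.

We take the following ideas from the literature.

1. Flavor SU(3) decompositions of $B_c\to DM$ were given in Refs. [10,11]. Ref. [10] also related the $CP$ asymmetries of U-spin pairs.
2. A $CP$-averaged rate cannot fall below $\sin^2\gamma$ times the rate due to one of its two CKM components [12]. Fleischer and Recksiegel used this to bound $b\to d$ rates by their $b\to s$ partners [13].
3. Isospin triangles for a decay and its conjugate have a common side [14]. This survives the inclusion of the dominant electroweak penguins [15].

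The pairwise bound of Ref. [13] does not apply directly here. The U-spin partner of $D^0\rho^+$ is unmeasured, and that of $D^+\rho^0$ is a superposition of physical states. We express this superposition through $D^+K^{*0}$ and $D_s^+\rho^0$ and then solve the U-spin and isospin constraints together. The complete allowed region, the three-mode inequality and the two-sided bound on $R_{1a}$ are the new results. We write $\rho,\rho',\rho''$ for the three resonances.

Section II sets up the amplitudes and states the bounds, Sec. III evaluates them, and Sec. IV summarizes. The proofs are in the appendices.

## II. THE THEORETICAL FRAMEWORK

### A. Channels and observables

A channel $R$ is one of two things:

- a single resonance, in which case an amplitude is one complex number;
- the odd partial waves of the pion pair in an interval of its mass squared $s$, in which case an amplitude is a square-integrable function on phase space.

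In both cases the pair has isospin one. We normalize amplitudes so that their squared norms are branching ratios. For a resonance, a common factor ${\cal B}(R\to\pi\pi)$ converts two-body into quasi-two-body rates.

With $R^0=(u\bar u-d\bar d)/\sqrt2$, define

$$A_1=A(D^0R^+),\quad A_2=-\sqrt2A(D^+R^0),\quad A_3=\sqrt2A(D_s^+R^0),\quad A_K=A(D^+K_R^{*0}),\tag{2}$$

where $K_R^{*0}$ is the strange partner of $R$. For a mass interval, $A_K$ is $\sqrt2$ times the odd-wave part of $A(D^+K^+\pi^-)$. A superscript $\pm$ denotes the charge of the $B_c$. The observables are

$${\cal B}_i=\tfrac12\left(\|A_i^+\|^2+\|A_i^-\|^2\right),\qquad\Delta_i=\tfrac12\left(\|A_i^+\|^2-\|A_i^-\|^2\right)={\cal B}_i{\cal A}_i .\tag{3}$$

Thus ${\cal B}_2=2{\cal B}(D^+R^0)$, ${\cal B}_3=2{\cal B}(D_s^+R^0)$, and ${\cal A}_i$ is the direct $CP$ asymmetry. No result below depends on its overall sign convention.

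### B. Decay amplitudes

We use the standard effective Hamiltonian [16] and write $\lambda_p^q=V_{pb}^*V_{pq}$. Up to relative corrections of fourth order in the Cabibbo angle,

$$\lambda_u^d=\ell_ue^{i\gamma},\quad\lambda_u^s=\theta\ell_ue^{i\gamma},\quad\lambda_c^d=-\theta\ell_c,\quad\lambda_c^s=\ell_c,\tag{4}$$

with $\theta=|V_{us}/V_{ud}|$ and $\ell_{u,c}>0$.

**Isospin.** The $B_c$ is an isoscalar. Every $\Delta I=1/2$ operator, including those that cause annihilation, contributes equally to $A_1$ and $A_2$.

After a Fierz transformation the electroweak penguins are $O_9=\frac32O_1+\dots$ and $O_{10}=\frac32O_2+\dots$, where the dots are flavor triplets. The difference $O_1-O_2$ is purely $\Delta I=1/2$. Neglecting the small coefficients $C_{7,8}$, the $\Delta I=3/2$ Hamiltonian is therefore a single operator with coefficient proportional to $\lambda_u^d+\eta\lambda_t^d$ [15], where

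$$\eta=-\frac32\,\frac{C_9+C_{10}}{C_1+C_2}\simeq0.013 .$$

Let $\phi=\gamma-\epsilon$ be the phase of this coefficient. Then $A_1^\pm-A_2^\pm=e^{\pm i\phi}t$ with a charge-independent $t$, and we can write

$$e^{\mp i\phi}A_2^\pm=z\pm iy,\qquad e^{\mp i\phi}A_1^\pm=z+t\pm iy,\qquad T\equiv\|t\| .\tag{5}$$

The amplitudes $y$ and $z$ are left arbitrary.

**U-spin.** Write the Hamiltonian as $\lambda_u^qH_u^q+\lambda_c^qH_c^q$. Each pair $(H_p^d,H_p^s)$ is a U-spin doublet. This includes all electroweak penguins and QED corrections, because $d$ and $s$ have equal charges.

Consider a charmed meson $c\bar i$ and a light system $j\bar k$ or $u\bar u$, with $i,j,k\in\{d,s\}$. For each $p$ the most general invariant matrix elements are

$$\langle i;j\bar k|H_p^q|B_c\rangle=\alpha_p\delta_{ij}\delta_{kq}+\beta_p\delta_{iq}\delta_{jk},\qquad\langle i;u\bar u|H_p^q|B_c\rangle=\beta_p'\delta_{iq}.\tag{6}$$

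Hence

$$A_2=\sum_p\lambda_p^d(\alpha_p+\beta_p-\beta_p'),\qquad A_K=\sum_p\lambda_p^s\alpha_p,\qquad A_3=\sum_p\lambda_p^s(\beta_p'-\beta_p).\tag{7}$$

Let $\tilde A_2$ be the amplitude obtained from $A_2$ by replacing $\lambda_p^d$ with $\lambda_p^s$. Equation (7) gives

$$\tilde A_2=A_K-A_3 .\tag{8}$$

A charged pair $(j\bar u)(u\bar k)$ carries the same indices as $j\bar k$. Equation (8) therefore also holds at every point of three-body phase space.

Define $N^2=\frac12(\|\tilde A_2^+\|^2+\|\tilde A_2^-\|^2)$. Let $\xi$ be the ratio of $N$ to the same norm of the physical combination $A_K-A_3$. The triangle inequality gives

$$\xi\left|\sqrt{{\cal B}_K}-\sqrt{{\cal B}_3}\right|\le N\le\xi\left(\sqrt{{\cal B}_K}+\sqrt{{\cal B}_3}\right).\tag{9}$$

U-spin breaking enters only through the single number $\xi$, which equals one in the symmetry limit.

Appendix A shows that

$$N^2=g_{yy}\|y\|^2+g_{zz}\|z\|^2+2g_{zy}\,{\rm Re}\langle z,y\rangle ,\tag{10}$$

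where, with $K=(\theta+\theta^{-1})/\sin\gamma$,

$$\begin{aligned}g_{yy}&=\theta^2-2\theta K\sin\phi\cos\epsilon+K^2\cos^2\epsilon,\\ g_{zz}&=\theta^2-2\theta K\cos\phi\sin\epsilon+K^2\sin^2\epsilon,\\ g_{zy}&=\theta K\cos(\phi-\epsilon)-K^2\sin\epsilon\cos\epsilon .\end{aligned}\tag{11}$$

The matrix $g$ has eigenvalues $\kappa^{\pm2}$, where $\kappa<1$ solves $\kappa+\kappa^{-1}=K$. We put $c_0=\sqrt{g_{zz}}$.

### C. The allowed region

The next statement assumes $N>c_0\sqrt{{\cal B}_2}$. This fails only if the Cabibbo-suppressed rate exceeds $N^2$ about twentyfold.

**Theorem.** For a mass interval, amplitudes satisfying Eqs. (5) and (10) reproduce given values of ${\cal B}_{1,2}$, $\Delta_{1,2}$, $T$ and $N$ if and only if some $\sigma>0$ satisfies

$$Z_i^2\equiv{\cal B}_i-\sigma^2-\frac{\Delta_i^2}{4\sigma^2}\ge0\qquad(i=1,2),\tag{12}$$

$$(Z_1-Z_2)^2\le T^2-\frac{(\Delta_1-\Delta_2)^2}{4\sigma^2}\le(Z_1+Z_2)^2,\tag{13}$$

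$$\left|N^2-g_{yy}\sigma^2-g_{zz}({\cal B}_2-\sigma^2)\right|\le2|g_{zy}|\,\sigma Z_2 ,\tag{14}$$

with $Z_i\ge0$. For a single resonance, Eqs. (13) and (14) are replaced by

$$T^2=(\zeta_1-\zeta_2)^2+\frac{(\Delta_1-\Delta_2)^2}{4\sigma^2},\qquad N^2=g_{yy}\sigma^2+g_{zz}({\cal B}_2-\sigma^2)+2g_{zy}\sigma\zeta_2\tag{15}$$

for some choice of signs $\zeta_i=\pm Z_i$.

Equations (12) and (13) say that the four amplitude norms, $T$ and $2\sigma$ are the edges of a tetrahedron. For one resonance it flattens into two triangles of the type used in Ref. [14].

**Corollary 1** (U-spin only). For any channel,

$$N^2\le\frac{{\cal B}_2}{2}\left[\kappa^{-2}+\kappa^2+(\kappa^{-2}-\kappa^2)\sqrt{1-{\cal A}_2^2}\right].\tag{16}$$

In particular,

$$\boxed{\sqrt{{\cal B}(D^+\rho^0)}\ \ge\ \kappa\,\xi\left[\sqrt{\tfrac12{\cal B}(D^+K^{*0})}-\sqrt{{\cal B}(D_s^+\rho^0)}\right].}\tag{17}$$

Both inequalities can be saturated.

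**Corollary 2.** Suppose $N>c_0T$, and define

$$r=\frac{T}{\kappa(N-c_0T)},\qquad d=1+\kappa c_0r,\qquad S=\tfrac12\left[\sqrt{(1+d)^2+r^2}+\sqrt{(1-d)^2+r^2}\right].$$

Then

$$\boxed{\frac1{2S^2}\le\frac{{\cal B}(D^+R^0)}{{\cal B}(D^0R^+)}\le\frac{S^2}2},\qquad{\cal B}(D^0R^+)\ge\kappa^2(N-c_0T)^2 .\tag{18}$$

Isospin alone also gives

$$T\ge\big|\|A_1^\pm\|-\|A_2^\pm\|\big|,\qquad{\cal B}_1+{\cal B}_2\ge T^2/2 .\tag{19}$$

### D. The $\Delta I=3/2$ amplitude

The bounds require a dynamical calculation of $T$ only. The $\Delta I=3/2$ operator has no charm fields and no QCD penguin contraction, so $T$ is free of annihilation and charm loops.

We evaluate it by factorization, extended to pion pairs as in Ref. [17]. The pair is created by the vector current, whose matrix element is $\sqrt2F_\pi(s)(p_1-p_2)^\mu$. This gives

$$T^2=\tau_{B_c}\frac{G_F^2\ell_u^2}{4\pi}\,|a_1+a_2|^2\int ds\;p^3f_+^2(s)\,\frac{\beta_\pi^3|F_\pi(s)|^2}{24\pi^2}.\tag{20}$$

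Here $p$ is the $D$ momentum in the $B_c$ frame and $\beta_\pi=\sqrt{1-4m_\pi^2/s}$.

For one resonance the integral becomes $p^3f_+^2W_R$, with

$$W_R=f_R^2\,{\cal B}(R\to\pi\pi)\simeq\frac{\beta_\pi^3m_R\Gamma_R}{24\pi}|F_\pi^R(m_R^2)|^2 ,$$

where $F_\pi^R$ is the term of $F_\pi$ due to $R$. Equation (20) is subject to power corrections. Equation (17) does not use it.

## III. NUMERICAL RESULTS

All numbers follow by direct substitution into the formulas above. From Ref. [18] we take

$$\theta=0.2309,\quad\gamma=65.7^\circ,\quad R_u\equiv\frac{\ell_u}{\theta\ell_c}=0.387,\quad\ell_u=3.64\times10^{-3},\quad\tau_{B_c}=0.510\ {\rm ps}.$$

These give $\epsilon=0.031$, $K=5.005$ and

$$\kappa=0.2085,\quad g_{yy}=23.00,\quad g_{zz}=0.0459,\quad g_{zy}=-0.236,\quad c_0=0.214 .\tag{21}$$

The measured input is [6]

$${\cal B}(B_c^+\to D^+K^{*0})=(1.89\pm0.31\pm0.10\pm0.47)\times10^{-4}.\tag{22}$$

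Its last error comes mainly from the production fraction $f_c/f_u$.

For Eq. (20) we use the following inputs.

- The lattice values are $f_+(0)=0.186(23)$ for $D$ and $0.217(18)$ for $D_s$ [7]. We interpolate with $f_+(0)/(1-s/30\,{\rm GeV}^2)^2$, which reproduces the $B_c\to D$ value at zero recoil.
- We adopt $|a_1+a_2|=1.15\pm0.15$. This covers the NNLO values for $B\to\pi\pi$ with and without spectator scattering [19].
- For the $\rho$ we use $f_\rho=0.213(5)$ GeV [20].
- For $\rho'$ and $\rho''$ we use the BABAR fit [21], as Ref. [1] does. It has $(m_R,\Gamma_R)=(1.493,0.427)$ and $(1.861,0.316)$ GeV, with $|F_\pi^R(m_R^2)|\simeq0.69$ and $0.48$.

**Table I.** The $\Delta I=3/2$ rate. The last column is the smallest $T^2$ that Eq. (19) allows for the central rates and asymmetries of Ref. [1].

| $R$ | $W_R$ (GeV$^2$) | $p^3f_+^2$ (GeV$^3$) | $T^2$ | Minimum for Ref. [1] |
|---|---|---|---|---|
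| $\rho$ | $4.54\times10^{-2}$ | 0.826 | $(5.5\pm2.0)\times10^{-6}$ | $12.2\times10^{-6}$ |
| $\rho'$ | $3.8\times10^{-3}$ | 0.872 | $(4.9\pm2.2)\times10^{-7}$ | $6.8\times10^{-7}$ |
| $\rho''$ | $1.7\times10^{-3}$ | 0.909 | $(2.3\pm1.0)\times10^{-7}$ | $2.6\times10^{-7}$ |

To turn the joint inequality (17) into a limit on one mode, we assume ${\cal B}(D_s^+\rho^0)\le10^{-6}$. This is about four times the largest prediction in Refs. [1,2,4], and ten times the upper end of the estimate in item (4) below.

We consider two input sets:

- The *central* set has $\xi=1$, so that $N\ge12.3\times10^{-3}$ and $T=2.35\times10^{-3}$.
- The *pessimistic* set has $\xi=0.7$, Eq. (22) lowered by its total error, and $T$ raised by its error. Then $N\ge7.05\times10^{-3}$ and $T=2.77\times10^{-3}$.

**Table II.** Bounds compared with earlier predictions, as tabulated in Ref. [1]. The last row is the largest $\xi$ that Eq. (17) permits for each prediction. It uses that calculation's own $D_s^+\rho^0$ rate, or $10^{-6}$ for the RCQM.

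| | Central | Pessimistic | PQCD [1] | PQCD [2] | RCQM [3] | LFQM [4] |
|---|---|---|---|---|---|---|
| $10^6{\cal B}(D^+\rho^0)$ | $\ge3.3$ | $\ge1.0$ | 0.66 | 0.14 | 0.39 | 0.02 |
| $10^6{\cal B}(D^0\rho^+)$ | $\ge6.0$ | $\ge1.8$ | 16.4 | 6.6 | 6.0 | 1.3 |
| $R_{1a}$ | 0.19–1.3 | 0.08–3.2 | 0.040 | 0.021 | 0.065 | 0.015 |
| Largest $\xi$ | | | 0.42 | 0.19 | 0.34 | 0.07 |

We draw the following conclusions.

**(1) The $D^+\rho^0$ rate.** All four earlier predictions lie below the bound, even for the pessimistic inputs. No change of strong phases, penguins or color-suppressed amplitudes can remove the conflict, since all of these were left free. The result of Ref. [1] would need $\xi\le0.42$, or a $D^+K^{*0}$ rate about five times below Eq. (22).

We have not calculated $\xi$, but a value near one is expected. The annihilation amplitudes of $D^+\rho^0$ and $D^+K^{*0}$ both create a $d\bar d$ pair, so the observed suppression of $s\bar s$ creation [6] does not enter. The evident sources of breaking are small: $f_\rho/f_{K^*}\simeq1.04$ and $(m_c+m_d)/(m_c+m_s)\simeq0.92$.

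**(2) The hierarchy.** Annihilation alone would give $R_{1a}=1/2$. Corollary 2 limits how far the tree amplitude can move the ratio from that value. For the central inputs $r=0.95$ and $S^2=2.57$.

The lower limit is close to optimal. The amplitudes $(y,z,t)=(2.55,-1.58,-2.35)\times10^{-3}$ reproduce $N$ and $T$ and give $R_{1a}=0.206$.

Ref. [1] also found $R_{1c}={\cal B}(D_s^+\rho^0)/{\cal B}(D^+\rho^0)\approx0.40$. With its own numerator and $\xi=1$, Eq. (17) requires $R_{1c}\lesssim0.07$.

**(3) $CP$ asymmetries.** The symmetries do not fix their values or signs. They do impose one relation among the four $D\rho$ observables, obtained by eliminating $\sigma$ from Eq. (15). Three measurements therefore determine the fourth, up to discrete ambiguities. Also, by Eq. (16), a nonzero ${\cal A}_2$ raises the lower limit on the $D^+\rho^0$ rate.

**(4) Estimates with further assumptions.** This item gives estimates, not bounds. Let $\chi$ be the color-suppressed fraction of the tree amplitude, equal to $a_2/(a_1+a_2)$ in factorization. Assume that $|\chi-0.15|\le0.2$. Assume also that tree and penguin annihilation do not interfere destructively, as factorization predicts. For the central inputs, Appendix B then gives

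$$\begin{aligned}{\cal B}(D^+\rho^0)&\approx(4\text{–}6.5)\times10^{-6},\\{\cal B}(D^0\rho^+)&\approx(0.8\text{–}2.3)\times10^{-5},\\{\cal B}(D_s^+\rho^0)&\approx(3\text{–}9)\times10^{-8}.\end{aligned}\tag{23}$$

The ranges cover all strong phases but not the errors of $\xi$, $T$ or Eq. (22). The last line omits photon exchange in the annihilation amplitude, as does Ref. [1]. That effect may be comparable to the electroweak penguin, and it is included in Eq. (17).

**(5) Excited states.** Table I and Eq. (19) constrain the $\rho'$ and $\rho''$ modes without an annihilation model. The predictions of Ref. [1] pass this test within errors, while its $\rho$ prediction needs a $T^2$ about twice ours.

The corollaries also tie these modes to $D^+K^*(1410)^0$ and $D^+K^*(1680)^0$, if those states are the octet partners. Their rates are unmeasured, so we have no numerical annihilation bound for $\rho'$ or $\rho''$. The mass-interval form of the theorem avoids separating the overlapping resonances. The interval should be wide compared with the $K^*$–$\rho$ mass splitting, and the narrow $\omega\to\pi^+\pi^-$ signal must be removed.

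**(6) A check.** The same $\kappa$ applies to the U-spin pair $D^0\pi^+$, $D^0K^+$. In the symmetry limit, the measured $D^0K^+$ rate [6] implies

$$(f_c/f_u)\,{\cal B}(D^0\pi^+)\ge(4.2\pm0.5)\times10^{-8}.$$

LHCb finds $(4.6\pm4.6)\times10^{-8}$ [6], which is consistent but not yet a sharp test.

## IV. SUMMARY

We have replaced the model calculation of annihilation in $B_c\to D[\rho,\rho',\rho''\to]\pi\pi$ by flavor symmetry and data. The main points are these.

1. Equations (12)–(15) give the complete allowed region of the two $b\to d$ rates and their $CP$ asymmetries, in terms of the two norms $N$ and $T$.
2. The sharp inequality (17) needs no hadronic input except the U-spin-breaking factor $\xi$. For central inputs and ${\cal B}(D_s^+\rho^0)\le10^{-6}$ it gives ${\cal B}(B_c^+\to D^+\rho^0)\ge3.3\times10^{-6}$. The predictions of Refs. [1–4] would require U-spin breaking of more than 55% in amplitude.
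3. Under the same conditions $0.19\le R_{1a}\le1.3$. The mode $B_c^+\to D^+\pi^+\pi^-$, which can be reconstructed from charged tracks alone, should not be strongly suppressed relative to $D^0\pi^+\pi^0$.

The size of $\xi$, the strong phase of annihilation and the annihilation rates into the excited states remain to be determined.

## APPENDIX A: PROOFS

**Equation (10).** By Eq. (4) there are charge-independent $x$ and $v$ such that

$$A_2^\pm=-x+e^{\pm i\gamma}v,\qquad\tilde A_2^\pm=\frac x\theta+\theta e^{\pm i\gamma}v=\theta A_2^\pm+(\theta+\theta^{-1})x .\tag{A1}$$

Compute $e^{-i\gamma}A_2^+-e^{i\gamma}A_2^-$ from Eq. (A1) and from Eq. (5). Equating the two gives $x\sin\gamma=y\cos\epsilon-z\sin\epsilon$. Therefore $e^{\mp i\phi}\tilde A_2^\pm=P\pm iQ$, with

$$\begin{pmatrix}P\\Q\end{pmatrix}=L\begin{pmatrix}z\\y\end{pmatrix},\qquad L=\begin{pmatrix}\theta-K\cos\phi\sin\epsilon&K\cos\phi\cos\epsilon\\K\sin\phi\sin\epsilon&\theta-K\sin\phi\cos\epsilon\end{pmatrix}.\tag{A2}$$

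Since $N^2=\|P\|^2+\|Q\|^2$, Eq. (10) holds with $g=L^TL$.

Using $\phi+\epsilon=\gamma$ and $\theta K\sin\gamma=1+\theta^2$, we find $\det L=-1$ and ${\rm tr}\,g=K^2-2$. The eigenvalues of $g$ are thus $\kappa^{\pm2}$. Both statements hold for any $\phi$, so Corollary 1 does not rely on isospin.

**Theorem.** Regard the amplitudes as real vectors with scalar product $f\cdot h={\rm Re}\langle f,h\rangle$. If $y=0$, then $N=c_0\sqrt{{\cal B}_2}$, which is excluded. Write $y=\sigma n$ with $\|n\|=1$. The vector $in$ is a unit vector orthogonal to $n$.

Put $z_2=z$ and $z_1=z+t$. Equation (5) gives

$${\cal B}_j=\sigma^2+\|z_j\|^2,\qquad\Delta_j=2\sigma\,(in)\cdot z_j\qquad(j=1,2).\tag{A3}$$

So $z_j$ has component $\Delta_j/2\sigma$ along $in$, and its orthogonal remainder $z_j^\perp$ has length $Z_j$. This proves Eq. (12). Moreover,

$$T^2=\frac{(\Delta_1-\Delta_2)^2}{4\sigma^2}+\|z_1^\perp-z_2^\perp\|^2,\qquad z\cdot y=\sigma\,n\cdot z_2^\perp .\tag{A4}$$

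The triangle inequality now gives Eq. (13). The Cauchy–Schwarz inequality and Eq. (10) give Eq. (14).

Conversely, suppose Eqs. (12)–(14) hold, and choose any unit vector $n$. For a mass interval, the complement of $in$ contains $n$ and has real dimension greater than one. By Eq. (14), we can choose $z_2^\perp$ of length $Z_2$ at the angle to $n$ that reproduces $N$. By Eq. (13), we can then choose $z_1^\perp$ of length $Z_1$ at the angle to $z_2^\perp$ that reproduces $T$. Adding the components $\Delta_j/2\sigma$ along $in$ gives the required amplitudes.

For a resonance, the complement of $in$ is the line through $n$. Then $z_j^\perp=\zeta_jn$, and Eqs. (A4) and (10) are equivalent to Eq. (15). ∎

**Corollary 1.** Apply to $(z,y)$ the real rotation that diagonalizes $g$, and call the result $(z',y')$. It preserves ${\cal B}_2$ and the antisymmetric form $\Delta_2$. Then

$$N^2=\kappa^{-2}\|y'\|^2+\kappa^2\|z'\|^2,\qquad{\cal B}_2=\|y'\|^2+\|z'\|^2,\qquad|\Delta_2|\le2\|y'\|\|z'\| .$$

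It follows that $\|y'\|^2-\|z'\|^2\le\sqrt{{\cal B}_2^2-\Delta_2^2}$, which proves Eq. (16). Equality holds for $z'=i\mu y'$ with real $|\mu|\le1$.

Equation (16) implies $\sqrt{{\cal B}_2}\ge\kappa N$, and Eq. (9) then gives Eq. (17). Equality there requires $z'=0$ and $A_3^\pm=\nu A_K^\pm$ with $0\le\nu\le1$. Equation (7) allows this, because $\beta_p'-\beta_p$ is independent of $\alpha_p$. ∎

**Corollary 2.** We have $N=\|L(z,y)\|$, and $L$ has operator norm $\kappa^{-1}$. Therefore

$$N\le\|L(z+t,y)\|+\|L(t,0)\|\le\kappa^{-1}\sqrt{{\cal B}_1}+c_0T ,$$

which is the second bound in Eq. (18).

Next let $h=\min(\|z\|,\|z+t\|)$. Both norms are at most $h+T$, so

$$N\le\|L(0,y)\|+\|L(z,0)\|\le\kappa^{-1}\sigma+c_0(h+T).$$

This rearranges to $T\le r(\sigma+\kappa c_0h)$, that is, $h+T\le r\sigma+dh$. By Eq. (A3),

$$\frac{\max({\cal B}_1,{\cal B}_2)}{\min({\cal B}_1,{\cal B}_2)}\le\frac{\sigma^2+(r\sigma+dh)^2}{\sigma^2+h^2}.$$

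The right side is at most the square of the largest singular value of $\begin{pmatrix}1&0\\r&d\end{pmatrix}$. The sum and difference of the two singular values are $\sqrt{(1\pm d)^2+r^2}$, so the largest is $S$. Since $S$ increases with $r$, a lower limit on $N$ may be used in place of $N$. ∎

**Equation (19).** The first inequality is the triangle inequality for $A_1^\pm-A_2^\pm=e^{\pm i\phi}t$. The second follows from $\|z\|^2+\|z+t\|^2\ge T^2/2$. ∎

## APPENDIX B: THE ESTIMATES IN EQ. (23)

**The $D_s^+\rho^0$ mode.** This mode is purely $\Delta I=1$, like $B_s\to\phi\rho^0$ [22]. Let $M_{1,2}$ be the contributions of $O_{1,2}$ to $A_3$ without their coefficients. Define

$$M=(C_1+C_2)(M_1+M_2),\qquad\chi M=C_1M_1+C_2M_2 .$$

Since $C_9/C_2\simeq C_{10}/C_1\simeq-2\eta/3$ [15], the electroweak penguin amplitude is $\lambda_t^s\eta(1-\chi)M$. With $\lambda_t^s\simeq-\ell_c$ and $\delta=\eta/(\theta^2R_u)=0.63$,

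$$A_3^\pm=\theta\ell_uM\left[e^{\pm i\gamma}\chi-\delta(1-\chi)\right].$$

Averaging over the charges gives

$${\cal B}_3=\theta^2T_s^2\left[G|\chi-\chi_0|^2+\frac{\delta^2\sin^2\gamma}{G}\right].\tag{B1}$$

Here $G=1+2\delta\cos\gamma+\delta^2=1.92$ and $\chi_0=\delta(\delta+\cos\gamma)/G=0.34$. Equation (20) with the $D_s$ form factor gives $T_s^2=\ell_u^2|M|^2=7.2\times10^{-6}$.

Over the assumed disc in $\chi$, the bracket runs from 0.17 to 0.47. This gives the last line of Eq. (23). Even over the whole disc $|\chi|\le1$, Eq. (B1) gives ${\cal B}(D_s^+\rho^0)\lesssim7\times10^{-7}$.

**The $b\to d$ modes.** In factorized annihilation, the divergence of the axial current relates the $(V-A)(V-A)$ and $(S-P)(S+P)$ terms. With $\Pi=\langle\bar DR|\bar d\gamma_5c|0\rangle$, they are

$$if_{B_c}(m_c+m_d)\,\Pi\qquad\text{and}\qquad-\frac{2if_{B_c}m_{B_c}^2}{m_b+m_c}\,\Pi .$$

The annihilation amplitude is thus proportional to $\lambda_c^da_1-\lambda_t^da_P$, where

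$$a_P=a_4-\frac{2m_{B_c}^2\,a_6}{(m_b+m_c)(m_c+m_d)}\approx0.6\tag{B2}$$

for $a_4\approx-0.03$ and $a_6\approx-0.04$. This enhancement of penguin annihilation was noted by Du and Wei [23].

We retain only the assumption ${\rm Re}(a_P/a_1)\ge0$, with nonfactorizable terms absorbed into the coefficients. The ratio of the $\lambda_u$ to the $\lambda_c$ annihilation amplitude, $u=a_P/(a_1+a_P)$, then obeys $|u-\frac12|\le\frac12$.

Neglect $\epsilon$, emission penguins and the $\theta v$ term of $\tilde A_2$, which are effects of a few percent in amplitude. Then

$$|x|\simeq\theta\sqrt{{\cal B}_K}=3.17\times10^{-3},\qquad y=x\sin\gamma,\qquad z=(uR_u-\cos\gamma)x-\chi t .$$

Because $R_u<2\cos\gamma$, we have $|uR_u-\cos\gamma|\le\cos\gamma$. Equation (A3) now gives

$$\begin{aligned}|x|^2\sin^2\gamma&\le{\cal B}_2\le|x|^2\sin^2\gamma+(|x|\cos\gamma+0.35\,T)^2,\\|x|^2\sin^2\gamma&\le{\cal B}_1\le|x|^2\sin^2\gamma+(|x|\cos\gamma+1.05\,T)^2 .\end{aligned}$$

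These are the first two lines of Eq. (23).
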